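\documentclass[a4paper, 12pt, abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\rs}{{\restriction}}

\title{Strong Measure Zero Sets on $2^\kappa$ via Systems of Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
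Chapman and Sch\"urz proved that for inaccessible $\kappa$ it is consistent that
\[
|2^\kappa| = \kappa^{++} \text{ and the strong measure zero subsets of $2^\kappa$ are those of size} \leq \kappa^+.
\]
We give a short, self-contained proof. In place of an iteration of tree forcings we use a single forcing whose conditions are triangular systems of equations. In the extension, every subset of $2^\kappa$ of size $\kappa^{++}$ has a uniformly continuous map onto $2^\kappa$, and every strong measure zero set is stationary strong measure zero.
\end{abstract}

\section*{Introduction}

A set of reals has strong measure zero if it can be covered by a sequence of intervals of any prescribed positive lengths. Borel \cite{Bor} conjectured that only countable sets have this property. The conjecture fails under CH (Sierpi\'nski \cite{Sie}) and holds in a model of Laver \cite{Lav}.

There is also a version one cardinal higher. Miller \cite{Mil83} showed that in the iterated Sacks model every set of reals of size continuum can be mapped continuously onto $[0,1]$. Building on this, Corazza \cite{Cor} obtained a model of $|2^\omega| = \aleph_2$ in which the strong measure zero sets are exactly the sets of size at most $\aleph_1$.

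Halko \cite{Hal} carried Borel's notion over to uncountable $\kappa$.

\begin{definition*}
A set $X \subseteq 2^\kappa$ is \emph{strong measure zero} iff for each $f \in \kappa^\kappa$ there are $\eta_i \in 2^{f(i)}$, $i < \kappa$, such that every element of $X$ extends some $\eta_i$. We write $\SN$ for the family of these sets.
\end{definition*}

Halko and Shelah \cite{HS} refuted the direct analogue of Borel's conjecture at successor cardinals $\kappa = \kappa^{<\kappa}$. At inaccessible cardinals, Chapman and Sch\"urz \cite{CS} proved the analogue of Corazza's theorem. The purpose of this paper is to give a simpler proof of their result, in the following form.

\begin{maintheorem}
Let $\kappa$ be inaccessible and $|2^\kappa| = \kappa^+$. There is a ${<}\kappa$-closed, $\kappa^\kappa$-bounding, cardinal preserving forcing $\PP$ which forces that
\begin{enumerate}[(1)]
\item $|2^\kappa| = \kappa^{++}$ and $\SN = [2^\kappa]^{\leq \kappa^+}$, and
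\item every $X \subseteq 2^\kappa$ of size $\kappa^{++}$ is mapped onto $2^\kappa$ by a uniformly continuous function coded in the ground model.
\end{enumerate}
\end{maintheorem}

An inaccessible cardinal satisfies the hypothesis in $L$, so nothing more is needed for the relative consistency of (1).

Two proofs are given in \cite{CS}. The first adapts an argument of Goldstern, Judah and Shelah \cite{GJS} and assumes that $\kappa$ is strongly unfoldable. The second follows Corazza, needs only inaccessibility, and also gives the mapping property. Both rest on a ${\leq}\kappa$-support iteration of perfect tree forcings. Its fusion property and its chain condition each require an induction on the length of the iteration. The second proof also uses quotient forcings, the absoluteness of codes for continuous functions, and a substitute for Tietze's extension theorem.

We avoid all of this by changing the forcing. Our conditions are sets of equations, each expressing one variable in terms of earlier ones. They are ordered by their solution sets, but every stronger condition is equivalent to one obtained by adding equations. Lower bounds are therefore unions, fusion works as it does for a single Silver forcing, and the chain condition is a $\Delta$-system argument. For the mapping property we find $\kappa$ many disjoint blocks of variables, each of which controls one bit that can be read off a given new real. This defines a total uniformly continuous function directly.

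Several ideas are borrowed. The plan of covering small sets by later generics and mapping large sets onto the whole space is that of \cite{Mil83, Cor, CS}, and Theorem \ref{th:cover} is the density argument of \cite{CS} in our setting. Our forcing is modelled on an iteration of Miller's infinitely equal forcing \cite{Mil81}, with a club of free coordinates as in the higher Sacks and Silver forcings \cite{Kan, FKK}. Descriptions of iterated Sacks forcing by ground model sets of sequences, without names, are due to Kanovei \cite{Knv} and to Ciesielski and Pawlikowski \cite{CP}. Lemma \ref{lem:separation} separates possibilities one pair at a time, as is usual in minimality arguments for Sacks forcing (compare \cite[Section 3]{Ste}). No result of these papers is used in the proof. Beyond the basics of forcing, we need only the $\Delta$-system lemma and the normality of the nonstationary ideal.

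\section*{Notation and Basic Definitions}

Throughout, $\kappa$ is inaccessible and $V \models |2^\kappa| = \kappa^+$, so that $(\kappa^+)^\kappa = \kappa^+$ in $V$. A set is \emph{small} iff it has size ${<}\kappa$. The letters $i,j,k,\ell,m,\delta$ denote ordinals below $\kappa$, and $\alpha, \beta$ denote ordinals below $\kappa^{++}$. Stronger conditions are smaller. A forcing is \emph{$\kappa^\kappa$-bounding} iff every $f \in \kappa^\kappa$ of the extension is pointwise below a ground model element of $\kappa^\kappa$.

A function $\Psi : 2^\kappa \to 2^\kappa$ is \emph{uniformly continuous} iff there is a sequence $(\delta_i, E_i)_{i<\kappa}$ with $E_i \subseteq 2^{\delta_i}$ such that for all $y$ and $i$
\[
\Psi(y)(i) = 1 \iff y \rs \delta_i \in E_i .
\]
Since $\kappa$ is regular, this agrees with the usual definition. Let $\mathcal{F}$ be the set of all such sequences in $V$. Then $|\mathcal{F}| = \kappa^+$. We identify a member of $\mathcal{F}$ with the function it defines, both in $V$ and in forcing extensions.

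\section{The Forcing}

Fix a sequence $(f_\alpha)_{\alpha < \kappa^{++}}$ in which every function from $\kappa$ to $\kappa \setminus \{0\}$ occurs cofinally often. The elements of
\[
\Lambda := \kappa^{++} \times \kappa
\]
are called \emph{variables}. They are well-ordered lexicographically, so each $\Lambda_\alpha := \alpha \times \kappa$ is an initial segment. The variable $(\alpha,i)$ ranges over the set $2^{f_\alpha(i)}$ of binary sequences of length $f_\alpha(i)$. An \emph{assignment} on $S \subseteq \Lambda$ gives each variable in $S$ a value in its range. Let $\Omega_S$ be the set of assignments on $S$ in $V$, and let $\Omega := \Omega_\Lambda$. By inaccessibility, $\Omega_S$ is small whenever $S$ is.

A \emph{term} is a function $\varphi \in V$ with domain $\Omega_S$ for some small set $S$, its \emph{support} $\supp \varphi$. If $x$ is an assignment on a superset of $S$, we write $\varphi(x)$ for $\varphi(x \rs S)$. Constants are regarded as terms with empty support. Any ground model function of fewer than $\kappa$ terms is again a term.

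Call $D \subseteq \Lambda$ \emph{thin} iff $|D| \leq \kappa$ and every column $D^\alpha := \{i : (\alpha,i) \in D\}$ is nonstationary in $\kappa$. Small sets are thin, and so are unions of fewer than $\kappa$ thin sets.

\begin{definition}
A condition $p \in \PP$ is a function with thin domain such that, for each $\xi \in \dom p$, $p(\xi)$ is a term with values in the range of $\xi$ whose support consists of variables preceding $\xi$.

We read $p$ as the system of equations
\[
x(\xi) = p(\xi)(x) \qquad (\xi \in \dom p)
\]
and let $[p] \subseteq \Omega$ be its set of solutions. The variables outside $\dom p$ are the \emph{holes} of $p$. We preorder $\PP$ by setting $q \leq p$ iff $[q] \subseteq [p]$.
\end{definition}

In particular $q \supseteq p$ implies $q \leq p$. If $s$ is an assignment on a small set of holes of $p$, then $p \cup s$ is a condition, and its solutions are the solutions of $p$ that extend $s$.

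Solutions are built by recursion along $\Lambda$, with a free choice at each hole. This gives the following.

\begin{fact} \label{fact:solutions}
Let $p \in \PP$. Every assignment on the set of all holes of $p$ extends to exactly one solution. Moreover, if an assignment on an initial segment of $\Lambda$ satisfies the equations of $p$ for the variables in that segment, then it extends to a solution.
\end{fact}

\begin{lemma} \label{lem:basic}
Let $p \in \PP$.
\begin{enumerate}[(a)]
\item For every small $S \subseteq \Lambda$ there is a small set $T$ of holes of $p$ such that solutions of $p$ that agree on $T$ also agree on $S$. Hence every term agrees on $[p]$ with a term whose support consists of holes of $p$.
\item If $q \leq p$, then there is a condition $q' \supseteq p$ with $[q'] = [q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Recursively set $T_\xi := \{\xi\}$ if $\xi$ is a hole, and $T_\xi := \bigcup \{T_\zeta : \zeta \in \supp p(\xi)\}$ otherwise. By induction, $T_\xi$ is a small set of holes, and $x \rs T_\xi$ determines $x(\xi)$ for $x \in [p]$. Take $T := \bigcup_{\xi \in S} T_\xi$.

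(b) If $\xi$ is a hole of $q$, then $q$ has two solutions that first differ at $\xi$. Both solve $p$, so $\xi$ is a hole of $p$. Thus $\dom p \subseteq \dom q$. Let $q' := p \cup q \rs (\dom q \setminus \dom p)$. Then $[q] \subseteq [q']$. Since $q$ and $q'$ have the same holes, equality follows from Fact \ref{fact:solutions}.
\end{proof}

Say that $p$ \emph{fixes} an assignment $s$ on a small set iff every solution of $p$ extends $s$. For $S$ and $T$ as in (a) and any $t \in \Omega_T$, the condition $p \cup t$ fixes an assignment on $S$. So for every small $S$, densely many conditions fix an assignment on $S$. Since compatible conditions have a common solution, a generic filter $G$ yields an assignment
\[
g := \bigcup \{ s : \text{some } p \in G \text{ fixes } s \}
\]
on all of $\Lambda$, with $g \rs S \in \Omega_S$ for every small $S \in V$. In particular, terms can be evaluated at $g$.

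\begin{fact} \label{fact:truth}
If the terms $\varphi$ and $\psi$ agree on $[p]$, then $p \Vdash \varphi(\dot g) = \psi(\dot g)$.
\end{fact}

Indeed, densely many $q \leq p$ fix an assignment $s$ on $\supp \varphi \cup \supp \psi$. Such a $q$ forces $s \subseteq \dot g$, and $\varphi(s) = \psi(s)$ because $s$ extends to a solution of $p$.

\begin{lemma} \label{lem:cc}
$\PP$ is ${<}\kappa$-closed and has the $\kappa^{++}$-c.c.
\end{lemma}

\begin{proof}
Let $(p_j)_{j<\delta}$ be decreasing. The union of a $\subseteq$-chain of fewer than $\kappa$ conditions is a condition, and its solution set is the intersection of theirs. So by Lemma \ref{lem:basic}(b) we can recursively choose $p'_j \supseteq \bigcup_{k<j} p'_k$ with $[p'_j] = [p_j]$. Then $\bigcup_{j<\delta} p'_j$ is a lower bound.

Given $\kappa^{++}$ many conditions, we may assume that their domains form a $\Delta$-system with root $R$, since $(\kappa^+)^\kappa = \kappa^+$. A variable $\xi$ has at most $\kappa^+$ predecessors, so there are at most $\kappa^+$ possibilities for $p(\xi)$, and hence at most $\kappa^+$ possibilities for $p \rs R$. Thus two of the conditions agree on $R$, and their union is a common extension.
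\end{proof}

\section{Fusion}

We begin with a way to keep a union of $\kappa$ many thin sets thin. It will be used twice.

\begin{lemma} \label{lem:thin}
One can assign to each sequence $(D_j)_{j<i}$ of thin sets, $i<\kappa$, a small set $H(D_j : j<i) \subseteq \Lambda$ so that the following holds. If $(D_i)_{i<\kappa}$ is a sequence of thin sets and
\[
\forall i < \kappa:\ D_i \cap H(D_j : j<i) = \emptyset,
\]
then $\bigcup_{i<\kappa} D_i$ is thin.
\end{lemma}

\begin{proof}
For each thin $D$ fix a map $c_D : \kappa \to \kappa^{++}$ whose range contains every $\alpha$ with $D^\alpha \neq \emptyset$. Set
\[
H(D_j : j<i) := \{ c_{D_j}(m) : j,m < i \} \times (i+1).
\]
Let $(D_i)_{i<\kappa}$ be as stated. Its union has size at most $\kappa$. Suppose the $\alpha$-th column of the union is nonempty, so that $\alpha = c_{D_j}(m)$ for some $j$ and $m$. If $k > j,m$ and $k \in D_i^\alpha$, then $i<k$, because otherwise $(\alpha,k)$ would lie in the set that $D_i$ avoids. Apart from a bounded set, the column is therefore contained in the diagonal union $\{k : \exists i<k\ (k \in D_i^\alpha)\}$, which is nonstationary.
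\end{proof}

\begin{lemma}[Continuous reading] \label{lem:reading}
Suppose $p$ forces that $\dot\tau$ is a function from $\kappa$ to an ordinal $\theta$. Then there are $q \leq p$ and terms $(\varphi_i)_{i<\kappa}$ with values in $\theta$ such that $q \Vdash \dot\tau(i) = \varphi_i(\dot g)$ for all $i<\kappa$.
\end{lemma}

\begin{proof}
We construct a $\subseteq$-increasing sequence of conditions $(p_i)_{i<\kappa}$. Write $p_{<i} := p \cup \bigcup_{j<i} p_j$ and $D_i := \dom p_i \setminus \dom p_{<i}$.

At stage $i$ let $S := H(D_j : j<i) \setminus \dom p_{<i}$, and enumerate $\Omega_S$ as $(s_k)_{k<\mu}$ with $\mu<\kappa$. Build a $\subseteq$-increasing sequence $(r_k)_{k \leq \mu}$ of conditions whose domains are disjoint from $S$:
\begin{itemize}
\item Start with $r_0 := p_{<i}$ and take unions at limits.
\item Given $r_k$, use Lemma \ref{lem:basic}(b) to find $r \supseteq r_k \cup s_k$ that decides $\dot\tau(i)$. Call the decided value $\varphi_i(s_k)$, and set $r_{k+1} := r \setminus s_k$.
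\end{itemize}
Let $p_i := r_\mu$. Then $\varphi_i$ is a term with support $S$, and $p_i \cup s \Vdash \dot\tau(i) = \varphi_i(s)$ for every $s \in \Omega_S$. Densely many conditions below $p_i$ fix some $s \in \Omega_S$. Such a condition lies below $p_i \cup s$ and forces $s \subseteq \dot g$. Hence $p_i \Vdash \dot\tau(i) = \varphi_i(\dot g)$.

Each $D_i$ is disjoint from $H(D_j : j<i)$, so $q := \bigcup_{i<\kappa} p_i$ is a condition by Lemma \ref{lem:thin}.
\end{proof}

\begin{corollary} \label{cor:preserve}
$\PP$ is $\kappa^\kappa$-bounding and preserves all cardinals, as well as the inaccessibility of $\kappa$.
\end{corollary}

\begin{proof}
In Lemma \ref{lem:reading}, $q$ forces $\dot\tau(i)$ into the small ground model set $\ran \varphi_i$. For $\theta = \kappa$ this gives bounding, and for $\theta = \kappa^+$ it shows that $\kappa^+$ is preserved. The rest follows from Lemma \ref{lem:cc}.
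\end{proof}

The following sets take the place of intermediate models.

\begin{definition}
A \emph{code} is a sequence $\bar\varphi = (\varphi_i)_{i<\kappa} \in V$ of terms with values in $\{0,1\}$. We write $\bar\varphi(x) := (\varphi_i(x))_{i<\kappa} \in 2^\kappa$. A code is an \emph{$\alpha$-code} iff all its terms have support in $\Lambda_\alpha$. In $V[G]$ let
\[
Y_\alpha := \{ \bar\varphi(g) : \bar\varphi \text{ is an $\alpha$-code} \}.
\]
\end{definition}

Every code is an $\alpha$-code for some $\alpha$, and for each $\alpha$ there are at most $(\kappa^+)^\kappa = \kappa^+$ many $\alpha$-codes. Together with Lemma \ref{lem:reading}, this yields:

\begin{fact} \label{fact:Y}
In $V^\PP$, the sets $Y_\alpha$ increase with $\alpha$, have size at most $\kappa^+$, and cover $2^\kappa$.
\end{fact}

\section{The Proof}

We shall show that a set in $V^\PP$ is strong measure zero iff it is contained in some $Y_\alpha$. The first direction needs only one new equation.

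\begin{theorem} \label{th:cover}
In $V^\PP$ every $Y_\alpha$ is strong measure zero. Hence $V^\PP \models [2^\kappa]^{\leq \kappa^+} \subseteq \SN$.
\end{theorem}

\begin{proof}
Let $f \in \kappa^\kappa \cap V[G]$. By bounding there is $\beta \geq \alpha$ with $f \leq f_\beta$. We claim that the sequences $\eta_i := g(\beta,i) \rs f(i)$ cover $Y_\alpha$.

Let $\bar\varphi$ be an $\alpha$-code and $p \in \PP$. Pick $i$ such that $(\beta,i)$ is a hole of $p$, and add to $p$ the equation
\[
x(\beta,i) = \bar\varphi(x) \rs f_\beta(i).
\]
The right-hand side is a term with support in $\Lambda_\alpha$, so the result is a condition. By Fact \ref{fact:truth} it forces that $\bar\varphi(\dot g)$ extends $\dot g(\beta,i)$. The claim follows by genericity. The last assertion follows from Fact \ref{fact:Y}.
\end{proof}

For the other direction, we show that a real outside $Y_\alpha$ can be steered by a small block of variables, whatever values are given to a prescribed small set of other variables.

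\begin{lemma}[Separation] \label{lem:separation}
Let $W$ be the set of holes of $p \in \PP$. Let $\bar\varphi$ be a code whose terms have supports in $W$, and suppose $p \Vdash \bar\varphi(\dot g) \notin \dot Y_\alpha$. Then for every small $S \subseteq W$ there are a small $B \subseteq W \setminus S$, assignments $t^0, t^1 \in \Omega_B$ that agree on $B \cap \Lambda_\alpha$, an ordinal $\delta<\kappa$ and a set $E \subseteq 2^\delta$ such that for all $x \in \Omega$
\[
t^0 \subseteq x \ \Rightarrow\ \bar\varphi(x) \rs \delta \notin E
\qquad \text{and} \qquad
t^1 \subseteq x \ \Rightarrow\ \bar\varphi(x) \rs \delta \in E.
\]
\end{lemma}

\begin{proof}
We first note the following.
\begin{itemize}
\item[$(*)$] Every assignment $u$ on a small subset of $W$ has extensions $x, x' \in \Omega$ that agree on $\Lambda_\alpha$ and satisfy $\bar\varphi(x) \neq \bar\varphi(x')$.
\end{itemize}
Suppose this fails for $u$. Fix $w \in \Omega$ extending $u$, and obtain an $\alpha$-code $\bar\psi$ from $\bar\varphi$ by substituting $w(\xi)$ for every variable $\xi \notin \Lambda_\alpha$. Then $\bar\varphi(x) = \bar\psi(x)$ for all $x \in \Omega$ extending $u$. So $p \cup u \Vdash \bar\varphi(\dot g) = \bar\psi(\dot g) \in \dot Y_\alpha$, contrary to our assumption.

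Call $(t^0,t^1)$ \emph{admissible} iff $t^0$ and $t^1$ are assignments on the same small subset of $W \setminus S$ and agree at all of their variables in $\Lambda_\alpha$. We claim that, given $s^0, s^1 \in \Omega_S$, every admissible pair $(t^0,t^1)$ extends to an admissible pair $(u^0,u^1)$ such that for some $\ell<\kappa$
\[
\varphi_\ell(s^0 \cup u^0) \text{ and } \varphi_\ell(s^1 \cup u^1) \text{ are defined and different.}
\]
To see this, take $x,x'$ from $(*)$ for $u = s^0 \cup t^0$. Let $x^1$ be the result of overwriting $x$ with $s^1 \cup t^1$. At least one of $\bar\varphi(x)$ and $\bar\varphi(x')$ differs from $\bar\varphi(x^1)$, so choose $x^0 \in \{x,x'\}$ and $\ell$ with $\varphi_\ell(x^0) \neq \varphi_\ell(x^1)$. Both $x^0$ and $x^1$ agree with $x$ on $\Lambda_\alpha \setminus S$. Their restrictions to $\dom t^0 \cup (\supp \varphi_\ell \setminus S)$ thus form the required pair.

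Starting from $(\emptyset,\emptyset)$, apply the claim to each of the fewer than $\kappa$ pairs $(s^0,s^1)$ in turn, taking unions at limits and at the end. Let $(t^0,t^1)$ be the resulting admissible pair, let $B$ be its domain, and let $\delta<\kappa$ exceed every $\ell$ that was used. If $x^0, x^1 \in \Omega$ extend $t^0, t^1$ respectively, then $\bar\varphi(x^0) \rs \delta \neq \bar\varphi(x^1) \rs \delta$, because the pair $(x^0 \rs S, x^1 \rs S)$ was treated at some step. Set $E := \{ \bar\varphi(x) \rs \delta : t^1 \subseteq x \in \Omega \}$.
\end{proof}

\begin{theorem} \label{th:onto}
In $V^\PP$, if $X \subseteq 2^\kappa$ and $\Psi'' X \neq 2^\kappa$ for every $\Psi \in \mathcal{F}$, then $X \subseteq Y_\alpha$ for some $\alpha$.
\end{theorem}

\begin{proof}
Let $p_0$ force the hypothesis about $\dot X$. By Lemma \ref{lem:reading}, for each $\Psi \in \mathcal{F}$ there are a maximal antichain $A_\Psi$ below $p_0$ and codes $\bar\psi^{\Psi,a}$, $a \in A_\Psi$, such that
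\begin{equation} \label{eq:omit}
a \Vdash \bar\psi^{\Psi,a}(\dot g) \notin \Psi'' \dot X.
\end{equation}
By the $\kappa^{++}$-c.c.\ there are at most $\kappa^+$ pairs $(\Psi,a)$. Choose $\alpha$ so large that, for all of them, $\dom a \subseteq \Lambda_\alpha$ and $\bar\psi^{\Psi,a}$ is an $\alpha$-code. We claim that $p_0 \Vdash \dot X \subseteq \dot Y_\alpha$.

Otherwise there are $p \leq p_0$ and a code $\bar\varphi$ with $p \Vdash \bar\varphi(\dot g) \in \dot X \setminus \dot Y_\alpha$. By Lemma \ref{lem:basic}(a) and Fact \ref{fact:truth}, we may assume that the supports of the $\varphi_i$ lie in the set $W$ of holes of $p$. By recursion on $i<\kappa$, apply Lemma \ref{lem:separation} to
\[
S_i := W \cap \Big( H(B_j : j<i) \cup \bigcup_{j<i} B_j \Big)
\]
to obtain $B_i, t_i^0, t_i^1, \delta_i$ and $E_i$. The blocks $B_i \subseteq W$ are pairwise disjoint, and their union is thin by Lemma \ref{lem:thin}. Hence
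\[
q := p \cup \bigcup_{i<\kappa} t_i^0
\]
is a condition. Let $\Psi \in \mathcal{F}$ be given by $(\delta_i,E_i)_{i<\kappa}$. Some $a \in A_\Psi$ is compatible with $q$, so Lemma \ref{lem:basic}(b) gives $r \supseteq q$ with $r \leq a$. Write $\bar\psi := \bar\psi^{\Psi,a}$.

Now modify $r$. For each $i<\kappa$ and $\xi \in B_i \setminus \Lambda_\alpha$, replace the equation $x(\xi) = t_i^0(\xi)$ by
\[
x(\xi) = t_i^{\psi_i(x)}(\xi).
\]
The new right-hand side has support in $\Lambda_\alpha$, and $\xi \notin \Lambda_\alpha$, so the result is a condition $r'$. It has the following properties.
\begin{itemize}
\item $r' \leq p$, since no equation of $p$ was changed.
\item $r' \leq a$. Indeed, let $x \in [r']$. No equation for a variable in $\Lambda_\alpha$ was changed, so by Fact \ref{fact:solutions}, $x \rs \Lambda_\alpha$ extends to a solution of $r$, and hence of $a$. The equations of $a$ involve only variables in $\Lambda_\alpha$, so $x \in [a]$.
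\item $r' \Vdash \Psi(\bar\varphi(\dot g)) = \bar\psi(\dot g)$. Indeed, let $x \in [r']$ and $i<\kappa$. Since $t_i^0$ and $t_i^1$ agree on $B_i \cap \Lambda_\alpha$, the solution $x$ extends $t_i^{\psi_i(x)}$. By the choice of $\delta_i$ and $E_i$, we get $\Psi(\bar\varphi(x))(i) = \psi_i(x)$. Both sides are terms in $x$, so Fact \ref{fact:truth} applies.
\end{itemize}
The first and third points give $r' \Vdash \bar\psi(\dot g) \in \Psi'' \dot X$. By the second, this contradicts \eqref{eq:omit}.
\end{proof}

It remains to recall the standard link between uniformly continuous functions and strong measure zero.

\begin{fact} \label{fact:image}
If $X \in \SN$ and $\Psi$ is uniformly continuous, then $\Psi'' X \neq 2^\kappa$. In particular $2^\kappa \notin \SN$.
\end{fact}

\begin{proof}
Let $\Psi$ be given by $(\delta_i,E_i)_{i<\kappa}$, and cover $X$ by sequences $\eta_i \in 2^{\delta_i}$. Define $z \in 2^\kappa$ by $z(i) = 1$ iff $\eta_i \notin E_i$. Every $y \in X$ extends some $\eta_i$, and then $\Psi(y)(i) \neq z(i)$. So $z \notin \Psi'' X$. For the last assertion take $\Psi$ to be the identity.
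\end{proof}

\begin{proof}[Proof of the Main Theorem]
The properties of $\PP$ are given by Lemma \ref{lem:cc} and Corollary \ref{cor:preserve}. Work in $V^\PP$. Since $|Y_\alpha| \leq \kappa^+$, Theorem \ref{th:onto} gives (2). Together with Fact \ref{fact:image} it also gives $\SN \subseteq [2^\kappa]^{\leq \kappa^+}$, and the reverse inclusion is Theorem \ref{th:cover}. Finally, $|2^\kappa| \leq \kappa^{++}$ by Fact \ref{fact:Y}, and $|2^\kappa| > \kappa^+$ because $2^\kappa \notin \SN$.
\end{proof}

\section{Stationary Strong Measure Zero}

Our model also shares with that of \cite{CS} a property concerning a stronger notion from \cite{Hal}.

\begin{definition}
A set $X \subseteq 2^\kappa$ is \emph{stationary strong measure zero} iff for each $f \in \kappa^\kappa$ there are $\eta_i \in 2^{f(i)}$, $i<\kappa$, such that $\{ i : \eta_i \subseteq y \}$ is stationary for every $y \in X$.
\end{definition}

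\begin{theorem}
In $V^\PP$, a set is strong measure zero iff it is stationary strong measure zero.
\end{theorem}

\begin{proof}
Every set in $\SN$ lies in some $Y_\alpha$, so it suffices to show that $Y_\alpha$ is stationary strong measure zero. In the proof of Theorem \ref{th:cover}, the $\beta$-th column of $\dom p$ is nonstationary, so $i$ can be picked from any given ground model club. Hence for $y \in Y_\alpha$ the set $\{i : \eta_i \subseteq y\}$ meets every ground model club.

Now let $C \in V[G]$ be any club. Choose $h \in \kappa^\kappa \cap V$ with $h(i) \geq \min(C \setminus (i+1))$ for all $i$. The nonzero ordinals below $\kappa$ that are closed under $h$ form a ground model club contained in $C$. So $\{i : \eta_i \subseteq y\}$ meets $C$.
\end{proof}

By a separate, direct construction in \cite{CS}, which we do not repeat, the two notions differ when $|2^\kappa| = \kappa^+$.

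\end{document}
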